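\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Pb{\mathbb P}
\def\ii{\sqrt{-1}}\def\la{\lambda}\def\dl{\delta}\def\bt{\beta}\def\gm{\gamma}\def\om{\omega}
\def\Oc{\mathcal O}\def\mm{\mathfrak m}\def\Q{\mathbf Q}\def\der{\partial}
\def\ad{\operatorname{ad}}\def\NE{\operatorname{NE}}\def\Ch{\operatorname{Ch}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\begin{document}
\title[Borel--Fourier transform and quantum Leray--Hirsch]{A Borel--Fourier transform and quantum Leray--Hirsch: integral representations of solutions of quantum differential equations for Fano bundles with arbitrary fibre}
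\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum cohomology, fibre bundles, integral transforms}
\subjclass[2020]{53D45, 44A20, 14J45}

\begin{abstract}
Let $P\to X$ be a fibre bundle with an algebraic torus as structure group, with arbitrary smooth projective fibre $F$, and with Fano total space. We show that a basis of solutions of the quantum differential equation of $P$, at any point of its small quantum cohomology, is given by an absolutely convergent integral pairing of solutions for $X$ with equivariant solutions for $F$. The kernel depends neither on the base nor on the bundle, and the pairing realizes the Leray--Hirsch map of $K$-theory. For projective bundles we obtain an exponential kernel, valid for every split bundle with Fano projectivization. This strengthens theorems of G.\,Cotti, which treat special split projective bundles and give an inclusion of solution spaces. We also prove that no universal transform of this kind yields all solutions when the torus is replaced by $GL_{r+1}$, $r\geq1$.
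\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\noindent 1.1.\,\,Counts of rational curves on a Fano manifold $Y$ deform the cup product of $H^\bullet(Y)$ into a family of products $\circ_\rho$, labelled by the points $\rho\in H^2(Y)$ of the small quantum cohomology. This family defines an isomonodromic system, the {\it quantum differential equation} ({\it qDE})
\begin{equation}\label{qde}
\frac{d\varsigma}{dz}=\Big(c_1(Y)\circ_\rho+\frac{\mu}{z}\Big)\varsigma,
\end{equation}
where $\mu$ acts on $H^{2j}(Y)$ as $j-\frac12\dim Y$. The monodromy data of \eqref{qde} are expected to reflect the derived category of $Y$ \cite{Dub98,GGI16}, and integral representations of the solutions are the usual means of computing them. Following G.\,Cotti \cite{Cot22}, we call $z^{-\dim Y/2}\int_Y\varsigma$ a {\it master function}, and we write $\mathcal S_\rho(Y)$ for the space of master functions at $\rho$.

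\medskip
\noindent 1.2.\,\,In \cite{Cot24}, Cotti asked whether the solutions for a projective bundle $\pi\colon P\to X$ can be rebuilt from those for $X$. He considered
\begin{equation}\label{cotti}
X=X_1\times\dots\times X_s,\qquad P=\Pb\big(\Oc\oplus\boxtimes_jL_j^{-d_j}\big),\qquad \det TX_j=L_j^{\ell_j},
\end{equation}
with $L_j$ ample and $0<d_j<\ell_j$. His main theorem states that $\mathcal S_{\pi^*\dl}(P)$ is {\it contained} in the span of Borel multitransforms of master functions of the $X_j$. The kernels $\mathcal E_0=\exp,\mathcal E_1,\mathcal E_2,\dots$ of these transforms are derived from the incomplete Gamma function. In \cite[Th.\,5.6]{Cot25} he extended this to $\Pb(\Oc\oplus\bigoplus_i\boxtimes_jL_j^{-d_{ij}})$, with $d_{ij}>0$ and $\sum_id_{ij}<\ell_j$. To our knowledge this is the most general integral representation available for bundles.

More is known at the level of formal series. Mirror theorems were proved for split toric bundles by A.\,Elezi and J.\,Brown \cite{Ele05,Bro14}, and for bundles of GIT quotients by J.\,Oh \cite{Oh16}. Non-split projective, toric and flag bundles are treated in \cite{IK23,Kot23,CFK26}, in terms of twisted invariants of the base. On the analytic side, X.\,Li \cite{Li26} used Mellin--Bessel integrals for $\Pb(\Oc\oplus\Oc(1))$ over odd-dimensional quadrics. H.\,Iritani \cite{Iri25} conjectured Fourier dualities between the solutions for a variety and for its GIT quotients, and pointed out that convergence and the choice of contours are delicate.

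\medskip
\noindent 1.3.\,\,The classical Leray--Hirsch theorem applies to far more general bundles than \eqref{cotti}, and it produces a basis. This suggests two questions.

{\bf Q1.} {\it Is there an integral transform which produces a basis of solutions for every Fano bundle with a torus as structure group, whatever the base and the fibre?}

{\bf Q2.} {\it Is there such a transform for arbitrary vector bundles, with Chern classes in place of the classes of the line bundle summands?}

\medskip
\noindent 1.4.\,\,The answer to {\bf Q1} is positive. Let $T=(\C^*)^m$ act on a smooth projective variety $F$. Let $E\to X$ be a principal $T$-bundle with Chern classes $l=(l_1,\dots,l_m)$, and assume that $P=E\times_TF$ is Fano. Master functions $\Phi^Y_A$ can be labelled by $K$-theory classes $A$. In the $T$-equivariant case they also depend on the equivariant parameters $\la\in\C^m$. Our main result, Theorem \ref{main}, states that
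\begin{equation}\label{intro}
\Phi^P_{A\boxtimes B}(z,\rho)=\frac1{(2\pi\ii)^m}\int_{\mathfrak C}\Phi^X_A(z,\dl+u\cdot l)\,\Phi^F_B(z,\sigma,\la)\,e^{-\langle\la,u\rangle}\prod_{j=1}^md\la_j\wedge du_j .
\end{equation}
Here $\dl\in H^2(X)$ and $\sigma\in H^2_T(F)$ induce $\rho\in H^2(P)$, the contour $\mathfrak C\subset\C^{2m}$ is explicit, and $B$ ranges over a submodule of $K_T(F)$ that spans $H^\bullet(F)$. These integrals span {\it exactly} $\mathcal S_\rho(P)$, at every $\rho\in H^2(P)$. The same pairing gives the vector solutions of \eqref{qde}, even at points where master functions do not determine them.

For $F=\Pb^r$ the formula becomes elementary (Theorem \ref{proj}). If $L_0,\dots,L_r$ are any line bundles such that $\Pb(\bigoplus L_j)$ is Fano, its master functions are spanned by the integrals
\[
\int_{x_0\cdots x_r=e^t}e^{z(x_0+\dots+x_r)}\,\Phi^X_A\Big(z,\dl-\sum_jc_1(L_j)\log x_j\Big)\frac{dx_1}{x_1}\cdots\frac{dx_r}{x_r}
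\]
over $r+1$ explicit contours. This kernel is A.\,Givental's mirror of $\Pb^r$, which Brown used through its stationary phase expansion. In the case \eqref{cotti}, the single kernel $\mathcal E_0$ suffices, and the inclusion becomes an equality.

The answer to {\bf Q2} is negative for linear transforms that depend only on the rank (Theorem \ref{nogo}). This does not exclude kernels that depend on the bundle, nor nonlinear procedures such as that of \cite{IK23}. We obtain no formula for non-split bundles.

\medskip
\noindent 1.5.\,\,Section \ref{s2} collects the facts from Gromov--Witten theory that we use. Section \ref{s3} introduces the transform and states the results. The main theorem is proved in Section \ref{s4}, and the two theorems on projective bundles in Section \ref{s5}. Section \ref{s6} treats the varieties \eqref{cotti}.

\section{Gromov--Witten invariants and quantum cohomology}\label{s2}

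\subsection{Notations}
Varieties are smooth and projective over $\C$. We write $H^\bullet$ for even cohomology with complex coefficients, and $\deg$ for half the usual degree. Homology is taken modulo torsion, and $\NE(Y)$ is the semigroup of effective curve classes. The letter $C$ denotes positive constants.

Let $T=(\C^*)^m$ act on $Y$; we allow $m=0$. Characters of $T$ are integral linear forms in $\la=(\la_1,\dots,\la_m)$. Fix a homogeneous basis of the free $\C[\la]$-module $H^\bullet_T(Y)$, containing $1$, and let $\mathsf H_Y$ be its $\C$-span. The components of $Y^T$ are denoted by $Y_i$. For $\om\in H^2_T(Y)$, the restriction $\om|_{Y_i}$ is the sum of a linear form $\om_i(\la)$ and a nilpotent class.

A {\it series} is a formal power series in the Novikov variables $\Q^d$, $d\in\NE(Y)$, and in finitely many further variables. We measure the order of $\Q^d$ by an integral ample class. We write $\mm_n$ for the series of order $\geq n$, and $\mm=\mm_1$.

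\subsection{The fundamental solution}
For a formal point $\tau\in\mathsf H_Y$, define $S^Y(\tau)=\sum_d\Q^dS_d(\tau)$ by
\[
\int_Y S^Y(\tau)a\cup b=\int_Y a\cup b+\sum_{(d,n)\neq(0,0)}\frac{\Q^d}{n!}\Big\langle a,\tau,\dots,\tau,\frac b{\hbar-\psi}\Big\rangle_{0,n+2,d},
\]
and set $J^Y=S^Y1$. The following facts are standard \cite{Giv96}. We have $S_0(\tau)=e^{\tau/\hbar}$ and $J^Y(0)=1+O(\hbar^{-2})$. The operator $S^Y(0)$ is homogeneous of degree $0$ if $\deg\hbar=1$ and $\deg\Q^d=c_1(Y)\cdot d$. For $\om\in H^2_T(Y)$,
\begin{equation}\label{ode}
\hbar\,\der_aS^Y=S^Y\,(a\circ_\tau),\qquad S_d(\tau+\om)=e^{\om/\hbar+\om\cdot d}S_d(\tau).
\end{equation}
Write $\om\circ_\tau=\sum_d\Q^d(\om\circ)_d$ and $\ad\om=[\om\cup,\,\cdot\,]$. Then \eqref{ode} gives
\begin{equation}\label{rec}
(\hbar\,\om\cdot d+\ad\om)\,S_d=\sum_{d'\neq0}S_{d-d'}\,(\om\circ)_{d'}.
\end{equation}
Take $\om$ integral and ample. We see that the coefficients of $S^Y$ are rational in $(\la,\hbar)$, with denominators that are products of forms $n\hbar+\om_i-\om_j$, $n\geq1$. They are regular at $\la=0$.

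For $m=0$, the coefficients are polynomials in $\hbar^{-1}$, and $S_d(\tau)$ is polynomial in the components of $\tau$ of degree $\geq2$. By \eqref{ode} we can then evaluate $S^Y$ at any series $\theta$, even if $\theta\notin\mm$. The $H^0$-component $\phi$ of the constant term of $\theta$ contributes a factor $e^{\phi/\hbar}$, which we keep as a symbol. The K\"unneth formula \cite{Beh99,Kau99} reads
\begin{equation}\label{kun}
S^{Y\times Y'}(\tau\otimes1+1\otimes\tau')=S^Y(\tau)\otimes S^{Y'}(\tau').
\end{equation}

\subsection{Fixed loci and shift operators}
Choose a ball $U\subset\C^m$ on which no nonzero tangent weight and no nonzero difference $\om_i-\om_j$ vanishes, and choose logarithms of the weights on $U$. Let $w$ run over the equivariant Chern roots of the normal bundle of $Y_i$, and put
\[
\Delta_i(\la)=\prod_w\exp\Big(\frac{w\log w-w}{\hbar}+\frac{\log w}2+\sum_{n\geq1}\frac{B_{2n}}{2n(2n-1)}\frac{\hbar^{2n-1}}{w^{2n-1}}\Big).
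\]
Thus $\Delta_i^{-1}=e^{\theta^0_i/\hbar}v^0_i$, where $\theta_i^0=\sum_w(w-w\log w)$ and $v_i^0$ is a unit of $H^\bullet(Y_i)\otimes\Oc(U)[[\hbar]]$. Up to a constant, each factor is the Stirling series of $\hbar^{w/\hbar+1/2}\Gamma(1+w/\hbar)$. Hence, if $\chi_w$ is the weight of $w$ and $k\in\Z^m$,
\begin{equation}\label{ratio}
\frac{\Delta_i(\la)}{\Delta_i(\la+\hbar k)}=\prod_w\frac{\prod_{c\leq0}(w+c\hbar)}{\prod_{c\leq\chi_w(k)}(w+c\hbar)}.
\end{equation}

The Laurent expansion of $J^Y|_{Y_i}$ at $\hbar=0$ lies on the Givental cone of $Y_i$ twisted by the inverse Euler class of the normal bundle; see \cite[Th.\,2]{Bro14} and \cite[Th.\,3.5(1)]{FL20}. Combined with the quantum Riemann--Roch theorem \cite{CG07}, this takes the following form; see also \cite[\S3]{Iri25}.

\begin{thm}\label{loc}
After Laurent expansion at $\hbar=0$, we have
\[
\Delta_i^{-1}J^Y(\tau)|_{Y_i}=S^{Y_i}(\theta_i)\,v_i .
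\]
Here $\theta_i$ and $v_i$ are series with coefficients in $H^\bullet(Y_i)\otimes\Oc(U)$ and $H^\bullet(Y_i)\otimes\Oc(U)[[\hbar]]$, congruent to $\theta_i^0$ and $v_i^0$ modulo $\mm$. The Novikov variables of $Y_i$ are mapped to those of $Y$.\qed
\end{thm}

For $k\in\Z^m$, define $k_{(i)}\in H_2^T(Y)$ by $\om\cdot k_{(i)}=\om_i(k)$ for all $\om\in H^2_T(Y)$. Using the rational function \eqref{ratio}, define the shift operator $\mathcal D^k$ by
\[
(\mathcal D^kf)|_{Y_i}=\Q^{k_{(i)}}\,\frac{\Delta_i(\la)}{\Delta_i(\la+\hbar k)}\;f|_{Y_i}(\la+\hbar k).
\]

\begin{thm}[{\cite[Th.\,3.14]{Iri17}}]\label{shift}
For $b\in\mathsf H_Y$ we have $\mathcal D^k(S^Y(\tau)b)=S^Y(\tau)\,M_kb$, where all the coefficients of $M_kb$ lie in $H^\bullet_T(Y)[\hbar]$.\qed
\end{thm}

\section{QDEs, the Borel--Fourier transform, and main results}\label{s3}

\subsection{Solutions labelled by $K$-theory}
Let $Y$ be Fano, let $\rho\in H_T^2(Y)$, and let $A$ be a class in the topological $K$-group $K_T(Y)$. Put $\Ch=\sum_j(2\pi\ii)^j\operatorname{ch}_j$ and
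\[
\mathbf S^Y(\rho)=\sum_de^{\rho+\rho\cdot d}S_d(0)\big|_{\hbar=1},\qquad
\Theta_Y(A)=\Ch(A)\prod_we^{\pi\ii w}\,\Gamma(1-w),
\]
where now $w$ runs over the equivariant Chern roots of $TY$. Define
\[
\varphi^Y_A(\rho,\la;b)=\int_Y\Theta_Y(A)\,\mathbf S^Y(\rho)b,\qquad
\Phi^Y_A(z,\rho,\la)=\varphi^Y_A(\rho+c_1^T(Y)\log z,\la;1).
\]
The integral is computed by localization, and it is a meromorphic function of $\la$ (Lemma \ref{est}).

\begin{defn}
The class $A$ is {\it admissible} if $\varphi_A^Y(\rho,\la;b)$ is entire in $\la$ for all $\rho$ and all $b\in\mathsf H_Y$.
\end{defn}

When $m=0$ we omit $\la$. By \eqref{ode} and homogeneity, the formula
\begin{equation}\label{sol}
\int_Y\varsigma_A(z,\rho)\cup a=z^{\frac12\dim Y-\deg a}\,\varphi_A^Y(\rho+c_1(Y)\log z;a)
\end{equation}
then defines a solution $\varsigma_A$ of \eqref{qde}, with master function $\Phi_A^Y$. If $\operatorname{ch}A$ runs through a basis of $H^\bullet(Y)$, the $\varsigma_A$ form a basis of solutions. Up to normalization, this is Iritani's $\widehat\Gamma$-integral structure \cite{Iri09}.

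\subsection{Fibre bundles}
Let $E\to X$ be the principal $T$-bundle defined by line bundles with first Chern classes $l_1,\dots,l_m$. Let $T$ act on $F$, and let $\pi\colon P=E\times_TF\to X$. We assume that at least one of $X,F$ has no odd cohomology; in \cite{Cot24} neither has any.

The associated bundle construction gives ring maps $\kappa\colon H_T^\bullet(F)\to H^\bullet(P)$ and $\kappa\colon K_T(F)\to K(P)$, with $\kappa(\la_j)=\pi^*l_j$. The Leray--Hirsch map $a\otimes b\mapsto\pi^*a\cup\kappa b$ is an isomorphism $H^\bullet(X)\otimes\mathsf H_F\to H^\bullet(P)$. We write
\[
A\boxtimes B=\pi^*A\otimes\kappa B,\qquad u\cdot l=\sum_ju_jl_j,\qquad k_\bt=(l_j\cdot\bt)_j\in\Z^m\quad(\bt\in H_2(X)).
\]
Note that $c_1(P)=\pi^*c_1(X)+\kappa c_1^T(F)$.

Let $\bt_{(i)}$ be the image of $\bt$ under a section $X\times\{{\rm pt}\}\subset X\times F_i\subset P$. If $\mathsf c_i$ is the weight of $c_1^T(F)$ on $F_i$, then
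\begin{equation}\label{degree}
c_1(P)\cdot\bt_{(i)}=c_1(X)\cdot\bt+\mathsf c_i(k_\bt).
\end{equation}
Put $h(k)=\max_i(-\mathsf c_i(k))$ for $k\in\R^m$. The source and the sink of a one-parameter subgroup $k$ contain $T$-fixed points. Hence $\mathsf c_i(k)\geq0$ for some $i$, and $\mathsf c_i(k)\leq0$ for some $i$. In particular $h\geq0$.

\begin{defn}
A rational convex polytope $\Pi\subset\R^m$, with $0$ in its interior, is {\it adapted} to $P$ if $h<1$ on $\Pi$ and $k_\bt\in(c_1(X)\cdot\bt)\,\Pi$ for all $\bt\in\NE(X)$.
\end{defn}

\begin{lem}\label{poly}
If $P$ is Fano, then $X$ and $F$ are Fano, and an adapted polytope exists.
\end{lem}
\begin{proof}
The fibre is Fano by adjunction. Let $\bt\neq0$ lie in the closed cone of curves of $X$. Kleiman's criterion and \eqref{degree} give $0\leq h(k_\bt)<c_1(X)\cdot\bt$. So $X$ is Fano, and the points $k_\bt/(c_1(X)\cdot\bt)$ form a compact subset of the open convex neighbourhood $\{h<1\}$ of $0$.
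\end{proof}

\subsection{The Borel--Fourier transform}
Let $\Pi$ be a convex polytope with $0$ in its interior and with vertex set $\mathsf V$. Put
\[
p(x)=\min\{c\geq0: x\in c\,\Pi\},\qquad W(x)=\sum_{v\in\mathsf V}e^{\langle v,x\rangle}\qquad(x\in\R^m).
\]
Let $\mathfrak C_\Pi\subset\C^{2m}$ be the contour
\[
u=x+\ii\,\sinh y,\qquad\la=\nabla W(x)-\ii\,y,\qquad x,y\in\R^m,
\]
with $\sinh$ taken componentwise, oriented by $\prod_jdx_j\wedge dy_j$. With $\Omega=\prod_jd\la_j\wedge du_j$, the {\it Borel--Fourier transform} of entire functions $f(u)$ and $\Psi(\la)$ is
\[
\mathscr B_\Pi[f,\Psi]=\frac1{(2\pi\ii)^m}\int_{\mathfrak C_\Pi}f(u)\,\Psi(\la)\,e^{-\langle\la,u\rangle}\,\Omega .
\]
The contour is modelled on the good contours of \cite{Sjo82} and the weighted formulas of \cite{BA82}.

Call an entire function $\Psi$ {\it $\Pi$-tempered} if, for some $\alpha<1$ and some $C$,
\[
|\Psi(\la)|\leq C\exp\big(\alpha\,p\log(1+p)+(1+|\Im\la|)^C\big),\qquad p=p(\Re\la).
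\]

\begin{lem}\label{repr}
Let $\Psi$ be $\Pi$-tempered.
\begin{enumerate}
\item If $|f(u)|\leq C(1+|u|)^Ce^{CW(\Re u)}$, then $\mathscr B_\Pi[f,\Psi]$ converges absolutely.
\item For $k\in\R^m$ and any polynomial $q$, we have $\mathscr B_\Pi[q(u)e^{\langle k,u\rangle},\Psi]=(q(\der_\la)\Psi)(k)$.
\end{enumerate}
\end{lem}
\begin{proof}
On $\mathfrak C_\Pi$ we have $p(\Re\la)\leq W$. By convexity of $t\log t$,
\[
\Re\langle\la,u\rangle=\sum_ve^{\langle v,x\rangle}\langle v,x\rangle+\sum_jy_j\sinh y_j\geq W\log\frac W{|\mathsf V|}+\sum_jy_j\sinh y_j .
\]
So the integrand is bounded by
\[
C\exp\Big(-(1-\alpha)W\log W+CW-\sum_jy_j\sinh y_j+(1+|y|)^C\Big).
\]
Since $W\geq e^{|x|/C}$, this decays doubly exponentially, whereas the derivatives of the parametrization grow at most exponentially. This proves (1). It also allows us to apply Stokes' theorem without boundary terms.

Write $\Psi(\la)-\Psi(k)=\sum_j(\la_j-k_j)\Psi_j(\la)$, with $\Psi_j(\la)=\int_0^1(\der_j\Psi)(k+s(\la-k))\,ds$. By Cauchy's estimates, each $\Psi_j$ is $\Pi$-tempered. The form
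\[
(k_j-\la_j)\Psi_je^{\langle k-\la,u\rangle}\Omega=\der_{u_j}\big(\Psi_je^{\langle k-\la,u\rangle}\big)\Omega
\]
is exact. Hence $\mathscr B_\Pi[e^{\langle k,u\rangle},\Psi]=\Psi(k)c(k)$, where $c(k)=\mathscr B_\Pi[e^{\langle k,u\rangle},1]$. The form $u_je^{\langle k-\la,u\rangle}\Omega$ is also exact, so $c$ is constant.

To compute $c(0)$, deform the parametrization linearly to $u=x+\ii y$, $\la=\bar u$. Throughout the deformation, $\Re\langle\la,u\rangle\geq|x|^2+|y|^2-C$. So $c(0)=\pi^{-m}\int e^{-|u|^2}dx\,dy=1$. This proves (2) for $q=1$. The general case follows by differentiating in $k$.
\end{proof}

By (2), the choice $\Psi=1/\Gamma(1+\la)$ gives the multiplier of the classical Borel transform.

\subsection{Main theorems}

\begin{thm}\label{main}
Let $P=E\times_TF$ be Fano, and let $\Pi$ be an adapted polytope. Let $\dl\in H^2(X)$, $\sigma\in H^2_T(F)$ and $\rho=\pi^*\dl+\kappa\sigma$. Let $A\in K(X)$, and let $B\in K_T(F)$ be admissible.
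\begin{enumerate}
\item For all $z\in\widetilde{\C^*}$,
\[
\Phi^P_{A\boxtimes B}(z,\rho)=\mathscr B_\Pi\big[\Phi^X_A(z,\dl+u\cdot l),\,\Phi^F_B(z,\sigma,\la)\big],
\]
and the integral converges absolutely.
\item More generally, there is an isomorphism $G(\rho)\colon H^\bullet(X)\otimes\mathsf H_F\to H^\bullet(P)$, independent of $A$ and $B$, such that
\[
\varphi^P_{A\boxtimes B}\big(\rho;G(\rho)(a\otimes b)\big)=\mathscr B_\Pi\big[\varphi^X_A(\dl+u\cdot l;a),\,\varphi^F_B(\sigma,\la;b)\big].
\]
It is a polynomial in the exponentials $e^{\rho\cdot\gm}$, $\gm\in\NE(P)$, computed by a finite recursion. It differs from the Leray--Hirsch map by terms of lower degree, and $G(\rho)(1\otimes1)=1$.
\item There are admissible classes whose non-equivariant Chern characters form a basis of $H^\bullet(F)$. Let $B$ run through them, and let $\operatorname{ch}A$ run through a basis of $H^\bullet(X)$. Then the integrals in {\rm(2)} give, through \eqref{sol}, a basis of solutions of the qDE of $P$ at $\rho$. The span of the integrals in {\rm(1)} equals $\mathcal S_\rho(P)$.
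\end{enumerate}
\end{thm}

\begin{rem}
Every Fano manifold $F$ with a $\C^*$-action occurs as a fibre. Indeed, let $X=\Pb^n$ and $E=\Oc(1)\setminus0$. A pluri-anticanonical embedding of $F$ embeds $P$ in $\Pb(\bigoplus\Oc(a_j))$, with the $a_j$ independent of $n$. Hence $P$ is Fano for large $n$.
\end{rem}

We turn to projective bundles, where $\Pb(V)$ parametrizes lines and $\xi=c_1(\Oc_P(1))$. For $c\in\C$, let $\mathfrak G(c)\subset\{y_0+\dots+y_r=c\}$ be the contour
\[
y_j=x_j-\pi\ii+\big(c+(r+1)\pi\ii\big)\frac{e^{-x_j}}{e^{-x_0}+\dots+e^{-x_r}},\qquad x\in\R^{r+1},\quad\sum_jx_j=0,
\]
oriented by $dx_1\wedge\dots\wedge dx_r$.

\begin{thm}\label{proj}
Let $L_0,\dots,L_r$, $r\geq1$, be line bundles on $X$ such that $P=\Pb(\bigoplus L_j)$ is Fano, and put $l_j=c_1(L_j)$. For $A\in K(X)$, $n\in\Z$ and $c=t+2\pi\ii\,n+(r+1)\log z$, we have
\begin{multline*}
\Phi^P_{\pi^*A\otimes\Oc_P(n)}(z,\pi^*\dl+t\xi)\\
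=(-1)^r\int_{\mathfrak G(c)}\exp\Big(\sum_je^{y_j}\Big)\,\Phi^X_A\Big(z,\dl+\sum_j(\log z-y_j)l_j\Big)\,dy_1\cdots dy_r .
\end{multline*}
The integrals converge absolutely, and those with $0\leq n\leq r$ span $\mathcal S_{\pi^*\dl+t\xi}(P)$.
\end{thm}

To make {\bf Q2} precise, let $\mathbf u$ be a variable polynomial without constant term in $c_1,\dots,c_{r+1}$. Let $\mathbf u(V)\in H^\bullet(X)$ be its value on a bundle $V$ of rank $r+1$. The functions
\[
f_{A,\bt,\dl}(z,\mathbf u)=\int_X\Theta_X(A)\,J^X_\bt\big(\dl+c_1(X)\log z+\mathbf u(V)\big)\Big|_{\hbar=1}
\]
are exponential polynomials in $\log z$ and in the coefficients of $\mathbf u$. After a rescaling of $\mathbf u$ by powers of $z$, they are the terms of a master function of $X$ at the point $\dl+\mathbf u(V)$ of the {\it big} quantum cohomology.

\begin{defn}
A {\it universal transform of rank $r+1$} is a linear map $\mathscr T$, from such exponential polynomials to holomorphic functions of $(z,t)$, with the following property. For every $X$, every $V$ of rank $r+1$ with $P=\Pb(V)$ Fano, and every $A$, the sum $\sum_\bt\mathscr Tf_{A,\bt,\dl}$ converges locally uniformly to a constant linear combination of the functions $\Phi^P_{A'}(z,\pi^*\dl+t\xi)$, $A'\in K(P)$.
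\end{defn}

If we restrict to split bundles and replace $\mathbf u(V)$ by $u\cdot l$, then Theorem \ref{proj} provides $r+1$ such transforms, whose images span.

\begin{thm}\label{nogo}
Let $r\geq1$ and $V=\Oc(-1,0)^{\oplus(r+1)}$ on $\Pb^1\times\Pb^1$. The images of all the universal transforms of rank $r+1$ together span a proper subspace of the span of the functions $\Phi_{A'}^{\Pb(V)}$.
\end{thm}

\section{Proof of the main theorem}\label{s4}

\subsection{The fundamental solution of $P$}
In this subsection no positivity is assumed. The torus acts on $P$ along the fibres, with fixed components $P_i=X\times F_i$. The map $\kappa$ lifts to $\kappa_T\colon H_T^\bullet(F)\to H_T^\bullet(P)$, with $\kappa_T(\la)=\la+l$.

If $\hat d\in H_2^T(F)$ lies over $k_\bt$, we set $\Q^\bt\kappa_T(\Q^{\hat d})=\Q^\gm$, where $(\pi^*\dl+\kappa\sigma)\cdot\gm=\dl\cdot\bt+\sigma\cdot\hat d$ for all $\dl,\sigma$. For formal points $\tau\in H^\bullet(X)$ and $\sigma\in\mathsf H_F$, define
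\begin{equation}\label{I}
I(a\otimes b)=\sum_{\bt\in\NE(X)}\Q^\bt\;\pi^*\big(S^X_\bt(\tau)a\big)\cup\kappa_T\big(\mathcal D^{k_\bt}(S^F(\sigma)b)\big),\qquad\mathcal I=I(1\otimes1).
\end{equation}
The restriction of \eqref{I} to $P_i$ involves only the effective classes $\bt_{(i)}+d$, $d\in\NE(F)$. So \eqref{I} is a series.

For toric $F$, the series $\mathcal I$ is Brown's $I$-function. In general it has the shape predicted by the reduction conjecture of Iritani and F.\,Sanda \cite{Iri25}. We prove the statement that we need by the localization method of \cite{Bro14,Iri23}. Step 2 adapts an argument of \cite{CG07}.

\begin{prop}\label{formal}
We have $I=S^P(\hat\tau)\,G$, where $\hat\tau\in\mm$ has coefficients in $H_T^\bullet(P)$, each $G(a\otimes b)$ has coefficients in $H^\bullet_T(P)[\hbar]$, and $G(a\otimes b)\equiv\pi^*a\cup\kappa_Tb$ modulo $\mm$.
\end{prop}
\begin{proof}
We begin with a general remark. For any target and any $\epsilon\in\mm_n$, $n\geq1$, equation \eqref{ode} gives
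\begin{equation}\label{pert}
S(\theta)^{-1}S(\theta+\epsilon)\equiv1+\epsilon/\hbar\pmod{\mm_{n+1}}.
\end{equation}
Let $f\equiv e^{\theta^0/\hbar}v^0$ modulo $\mm$, with $v^0$ regular and invertible at $\hbar=0$, and suppose that the series $S(\theta)^{-1}f$ have Laurent series in $\hbar$ as coefficients. By \eqref{pert} and induction on $n$, there is a unique $\theta\equiv\theta^0$ for which $S(\theta)^{-1}f$ has no $\hbar^{-1}$ term. We call it the {\it normalizing point} of $f$.

\smallskip
{\it Step 1: poles at $\hbar\neq0$.} Call a series {\it tame} if its coefficients are polynomial in $\la$ and $\hbar^{\pm1}$. Let $S^{\rm v}$ be the part of $S^P(0)$ formed by the classes $\gm$ with $\pi_*\gm=0$. For these classes the moduli spaces are $E\times_T\overline{\mathcal M}_{0,2}(F,d)$. In genus $0$ their virtual classes are induced by the equivariant ones. Hence
\[
S^{\rm v}(\pi^*a\cup\kappa_Tb)=\pi^*a\cup\kappa_T(S^F(0)b).
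\]
By \eqref{ode}, $S^F(0)^{-1}S^F(\sigma)$ is tame. Theorem \ref{shift} now shows that $(S^{\rm v})^{-1}\mathcal I$ is tame.

Write $(S^{\rm v})^{-1}S^P(0)=\sum_\bt Z_\bt$, where $Z_\bt$ collects the classes over $\bt$; thus $Z_0=1$. Let $\om$ be the pull-back of an ample class of $X$. It is nilpotent in $H_T^\bullet(P)$, and it commutes with $S^{\rm v}$. By the divisor axiom, $(\om\circ)_\gm=0$ for vertical $\gm\neq0$. So \eqref{rec} gives
\[
(\hbar\,\om\cdot\bt+\ad\om)Z_\bt=\sum_{\bt'\neq0}Z_{\bt-\bt'}\sum_{\pi_*\gm=\bt'}\Q^\gm(\om\circ)_\gm .
\]
As $\ad\om$ is nilpotent, induction shows that every $Z_\bt$ is tame. By \eqref{ode}, $S^P(\hat\tau)^{-1}\mathcal I$ is then tame for every $\hat\tau\in\mm$ with coefficients in $H^\bullet_T(P)$. Let $\hat\tau$ be the normalizing point of $\mathcal I$, and put $v=S^P(\hat\tau)^{-1}\mathcal I$. We must show that $v$ has no pole at $\hbar=0$.

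\smallskip
{\it Step 2: restriction to $P_i$.} Let $\Delta_i,\theta_i^0,v_i^0$ refer to $F_i\subset F$. The corresponding classes for $P_i\subset P$ are obtained by replacing $\la$ with $\la+l$. Put $g(\la)=\Delta_i^{-1}J^F(\sigma)|_{F_i}$. For $s\in\C$ define, by Taylor expansion,
\[
f_s=\sum_\bt\Q^{\bt_{(i)}}J^X_\bt(\tau)\cup g\big(\la+s(l+\hbar k_\bt)\big).
\]
Apart from a factor $e^{\phi(\la)/\hbar}$, independent of $s$, this is a series with coefficients in $H^\bullet(P_i)\otimes\Oc(U\times\C)((\hbar))$. Modulo $\mm$ it equals $\Delta_i(\la+sl)^{-1}$. By \eqref{ratio},
\[
f_1=\Delta_i(\la+l)^{-1}\,\mathcal I|_{P_i}.
\]
Let $\theta'$ be the normalizing point of $f_s$ for $S^{P_i}$, and put $v'=S^{P_i}(\theta')^{-1}f_s$. The coefficients of $\theta'$ and $v'$ are holomorphic on $U\times\C$. We claim that $v'$ has no pole at $\hbar=0$.

For $s=0$ this follows from Theorem \ref{loc} for $F$, from \eqref{kun}, and from the uniqueness of the normalizing point. Let $\der_{l_j}$ be the derivative in $\tau$ along $l_j$. By \eqref{ode},
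\[
\hbar\der_sf_s=\sum_j(\hbar\der_{\la_j})(\hbar\der_{l_j})f_s .
\]
Conjugation by $S^{P_i}(\theta')$ turns each operator $\hbar\der$ into $\hbar\der+(\der\theta')\circ_{\theta'}$. Hence $\hbar\der_sv'=Lv'$, where $L$ is a differential operator that contains neither $\der_s$ nor negative powers of $\hbar$.

Suppose that the polar part of $v'$ is divisible by $s^n$, with $n\geq1$. Then so is the polar part of $\hbar\der_sv'$. So the coefficients of $\hbar^{-2},\hbar^{-3},\dots$ in $v'$ are divisible by $s^{n+1}$, while the coefficient of $\hbar^{-1}$ is zero. By induction the polar part vanishes to infinite order at $s=0$, and therefore identically. From now on we set $s=1$.

\smallskip
{\it Step 3: comparison.} We combine the components $P_i$ into $P^T$, and write $\iota^*$ for the restriction to $P^T$. Differentiate Theorem \ref{loc} for $P$ in all directions, and substitute $\hat\tau$. We obtain
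\[
\Delta^{-1}\iota^*S^P(\hat\tau)=S^{P^T}(\theta)\,R,\qquad R\equiv v^0\iota^*\pmod\mm,
\]
where $R$ is regular at $\hbar=0$. Since $\iota^*$ is invertible over $U$, the inverse $R^{-1}$ is regular too. Step 2 gives
\[
S^{P^T}(\theta)Rv=S^{P^T}(\theta')v',\qquad \theta\equiv\theta',\quad v'\equiv v^0\pmod\mm .
\]
Suppose that $\epsilon=\theta'-\theta\in\mm_n$. By \eqref{pert},
\[
v\equiv R^{-1}v'+\hbar^{-1}(\iota^*)^{-1}\epsilon\pmod{\mm_{n+1}}.
\]
Since $v$ has no $\hbar^{-1}$ term, $\epsilon\in\mm_{n+1}$. Hence $\theta=\theta'$, and $v=R^{-1}v'$ is regular at $\hbar=0$. Being tame, $v$ has coefficients in $H^\bullet_T(P)[\hbar]$.

Finally, apply $(\hbar\der_a)(\hbar\der_b)$, in the variables $\tau$ and $\sigma$, to $\mathcal I=S^P(\hat\tau)v$. By \eqref{ode}, the left side becomes $I(a\otimes b)$, and the right side becomes $S^P(\hat\tau)$ applied to a series with coefficients in $H^\bullet_T(P)[\hbar]$. The congruence for $G$ is read off from \eqref{I}.
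\end{proof}

\begin{prop}\label{fano}
Let $P$ be Fano, and set $\tau=\sigma=0$. Then $\hat\tau=0$ and $G(1\otimes1)=1$. In particular $J^P(0)=\mathcal I$.
\end{prop}
\begin{proof}
By \eqref{degree}, $I$ is homogeneous of degree $0$. By uniqueness, $\hat\tau$ and $G(1\otimes1)$ are homogeneous, of degrees $1$ and $0$. Every $\Q^\gm$ with $\gm\neq0$ has positive degree. So $G(1\otimes1)=1$, and $\hat\tau=\sum c_\gm\Q^\gm$ with $c_\gm\in\C$, summed over the classes with $c_1(P)\cdot\gm=1$. Thus $\mathcal I=e^{\hat\tau/\hbar}J^P(0)$, and $\mathcal I_\gm=c_\gm/\hbar+O(\hbar^{-2})$ for such $\gm$.

Put $\bt=\pi_*\gm$. If $\bt=0$, then $\mathcal I_\gm=\kappa_TJ^F_\gm(0)=O(\hbar^{-2})$, so $c_\gm=0$. If $\bt\neq0$, choose $i$ with $\mathsf c_i(k_\bt)\geq0$, and restrict $\mathcal I_\gm$ to a point of $P_i$. Suppose that the result is nonzero. Then $\gm=\bt_{(i)}+d$ with $d\in\NE(F)$, and $J^X_\bt(0)$ has a nonzero $H^0$-component. That component is a multiple of $\hbar^{-c_1(X)\cdot\bt}$ and is $O(\hbar^{-2})$, so $c_1(X)\cdot\bt\geq2$. Now \eqref{degree} gives $c_1(P)\cdot\gm\geq2$, a contradiction. So again $c_\gm=0$.
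\end{proof}

Keep $\tau=\sigma=0$, and set $\la=0$. Write $I=\sum\Q^\gm I_\gm$ and $G=\sum\Q^\gm G_\gm$. The identity $I=S^P(0)G$ determines $G$ recursively. Indeed, for $\gm\neq0$, the terms $G_\gm$ and $S^P_\gm G_0$ are the parts with nonnegative and with negative powers of $\hbar$ of
\[
I_\gm-\sum_{\gm'\neq0,\gm}S^P_{\gm'}G_{\gm-\gm'}.
\]
The polynomial $G_\gm(a\otimes b)$ has degree $\deg a+\deg b-c_1(P)\cdot\gm$. So only finitely many $G_\gm$ are nonzero, and
\[
G(\rho):=\sum_\gm e^{\rho\cdot\gm}G_\gm|_{\hbar=1}
\]
differs from the Leray--Hirsch map $G_0$ by terms of lower degree. In particular it is invertible. Since $\mathbf S^P$ converges absolutely (Lemma \ref{est} below), so does the sum in
\begin{equation}\label{SG}
\mathbf S^P(\rho)\,G(\rho)=\sum_\gm e^{\rho+\rho\cdot\gm}I_\gm\big|_{\hbar=1}.
\end{equation}

\subsection{Growth estimates}
From now on $\hbar=1$, and $S_d$ means $S_d(0)$. For a Fano $T$-variety $Y$, let $\mathcal R$ be the finite set formed by the nonzero tangent weights and the nonzero differences of the weights of $c_1^T(Y)$.

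\begin{lem}\label{est}
Let $Y$ be Fano.
\begin{enumerate}
\item The series $\mathbf S^Y(\rho)$ converges absolutely, uniformly for $\rho$ in compact sets and $\la$ near $0$. If $m=0$, then $\|S_d\|\leq C^{n+1}/n!$, where $n=c_1(Y)\cdot d$.
\item Each $\varphi_A^Y(\rho,\la;b)$ is meromorphic in $\la$ and holomorphic near $0$. There is an integer $N$, depending only on $Y$, such that its product with $D(\la)=\prod_{\chi\in\mathcal R}(1-e^{2\pi\ii\chi(\la)})^N$ is entire.
\item If $A$ is admissible, then $|\varphi_A^Y(\rho,\la;b)|\leq\exp\big(C(1+|\la|)^C\big)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use \eqref{rec} with $\om=c_1^T(Y)$. For degree reasons, only finitely many $(\om\circ)_{d'}$ are nonzero, and they are polynomial in $\la$. The operator $\ad\om$ is also polynomial in $\la$, with eigenvalues $\om_i-\om_j$.

Call $\la$ {\it $\varepsilon$-generic} if every $\chi(\la)$, $\chi\in\mathcal R$, is at distance $\geq\varepsilon$ from $\Z$. If $\la$ is $\varepsilon$-generic or close to $0$, then
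\[
\|(n+\ad\om)^{-1}\|\leq C(1+|\la|)^C/n\qquad(n\geq1).
\]
For $n\geq2\|\ad\om\|$ this follows from the Neumann series, and for smaller $n$ from Cramer's rule. Put $s_n=\sum_{\om\cdot d=n}\|S_d\|$. Then $ns_n\leq\Lambda\,(s_{n-1}+\dots+s_{n-j_0})$, with $j_0$ fixed and $\Lambda=C(1+|\la|)^C$. Therefore
\begin{equation}\label{maj}
\sum_ns_nx^n\leq\exp\Big(\Lambda\sum_{j=1}^{j_0}\frac{x^j}j\Big)\qquad(x>0).
\end{equation}
Since $|\rho\cdot d|\leq C\,\om\cdot d$ on $\NE(Y)$, this proves the convergence in (1).

Let $m=0$. The matrix $\mathbf S^Y(\rho+c_1(Y)\log z)z^{-\mu}$ solves the transpose of \eqref{qde}. By Gronwall's lemma, its norm is at most $Ce^{Cz}$ for $z\geq1$, uniformly for $\rho$ in a compact set. Multiply by $e^{-\rho}z^{-c_1(Y)}$ on the left and by $z^\mu$ on the right, and take Fourier coefficients in $\rho\in2\pi\ii H^2(Y,\R)$. We get $z^n\|S_d\|\leq Ce^{Cz}$. The choice $z=n$ completes (1).

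The denominator of $S_d$ divides $\prod_{n\leq\om\cdot d}\det(n+\ad\om)$, in which the multiplicity of any hyperplane is bounded independently of $d$. The Gamma factors and the Euler classes in the localization formula have poles of bounded order along the hyperplanes $\chi(\la)\in\Z$. So, for a suitable $N$, every term of the series $D\varphi^Y_A$ is entire. At $\varepsilon$-generic points, \eqref{maj} and Stirling's formula show that this series converges uniformly on bounded sets, and that $\varphi_A^Y$ satisfies the bound in (3).

Fix $\la'\in\C^m$ with $\chi(\la')\neq0$ for all $\chi\in\mathcal R$. For any $\la$, the disc $\{\la+\zeta\la':|\zeta|\leq2\}$ meets the hyperplanes $\chi\in\Z$ in a uniformly bounded number of points. So there is $\varepsilon>0$, independent of $\la$, such that some circle $|\zeta|={\rm const}\in[\frac12,1]$ consists of $\varepsilon$-generic points. The maximum principle on these circles shows that $D\varphi_A^Y$ is entire, and it proves (3). Holomorphy near $0$ follows from (1), because $\Theta_Y(A)$ is a convergent power series in $\la$ with coefficients in $\mathsf H_Y$.
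\end{proof}

\begin{lem}\label{fibre}
Let $F$ be Fano, and let $B\in K_T(F)$.
\begin{enumerate}
\item For $k\in\Z^m$ and $b\in\mathsf H_F$,
\begin{equation}\label{diff}
\varphi^F_B(\sigma,\la+k;b)=\int_F\Theta_F(B)\,\mathbf S^F(\sigma)\,M_k(\sigma)b .
\end{equation}
Here $M_k(\sigma)$ is the operator of Theorem \ref{shift} at $\tau=0$, with $\hbar=1$ and $\Q^{\hat d}=e^{\sigma\cdot\hat d}$. Its entries are polynomials in $\la$ of degree at most $h(k)+\dim F$.
\item There is a nonzero representation $R$ of $T$ such that $R\otimes B$ is admissible for all $B$.
\item Let $\Pi$ be a rational polytope, with $0$ in its interior, on which $h<1$. If $B$ is admissible, then $\varphi^F_B(\sigma,\,\cdot\,;b)$ is $\Pi$-tempered.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The coefficient of $\Q^{\hat d}$ in $M_kb$ has degree $\deg b-c_1^T(F)\cdot\hat d$. It vanishes unless $\hat d\in k_{(i)}+\NE(F)$ for some $i$, and in that case $c_1^T(F)\cdot\hat d\geq-h(k)$. So $M_k(\sigma)$ is a finite sum, with the stated degree.

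In the localization formula for $\varphi_B^F$, each normal root $w$ contributes
\[
\frac{e^{\pi\ii w}\,\Gamma(1-w)}w=\frac{2\pi\ii}{1-e^{-2\pi\ii w}}\cdot\frac1{\Gamma(1+w)} .
\]
The first factor on the right is invariant under $\la\mapsto\la+k$, and so is $\Ch(B)$. The product of the second factors gets multiplied by \eqref{ratio}, and $e^\sigma|_{F_i}$ gets multiplied by $e^{\sigma\cdot k_{(i)}}$. Thus the shift of $\la$ acts as $\mathcal D^k$, and Theorem \ref{shift} gives \eqref{diff}.

(2) By \eqref{diff}, $\varphi^F_B$ is holomorphic near every point of $\Z^m$. Write each $\chi\in\mathcal R$ as a positive multiple of a primitive character $\chi_0$. Every hyperplane $\chi_0=c$ with $c\in\Z$ contains a lattice point, so it is not a polar hyperplane of $\varphi_B^F$. Let $R$ be the representation with
\[
\Ch(R)=\prod_{\chi\in\mathcal R}\Big(\frac{1-e^{2\pi\ii\chi}}{1-e^{2\pi\ii\chi_0}}\Big)^N .
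\]
By Lemma \ref{est}(2), $\varphi^F_{R\otimes B}=\Ch(R)\,\varphi^F_B$ can have poles only on those hyperplanes. So it is entire.

(3) Choose $\alpha<1$ and an integer $n_0\geq1$ such that $n_0v\in\Z^m$ and $n_0h(v)+\dim F\leq\alpha n_0$ for all $v\in\mathsf V$. Given $\la$, write $\Re\la=\sum_vx_vv$, with $x_v\geq0$ and $\sum x_v=p=p(\Re\la)$. Then $\la$ is reached from a point $\la_0$, with bounded real part and $\Im\la_0=\Im\la$, by at most $p/n_0$ steps of the form $n_0v$.

Let $\varphi$ be the row vector of the values of $\varphi_B^F$ on the basis of $\mathsf H_F$. By (1), each step multiplies $\varphi$ by a matrix of norm at most $\big(C(1+p+|\Im\la|)\big)^{\alpha n_0}$. Since $(1+p+y)^p\leq(1+p)^pe^y$ for $y\geq0$, we get
\[
\|\varphi(\la)\|\leq\exp\big(\alpha p\log(1+p)+Cp+|\Im\la|\big)\,\|\varphi(\la_0)\| .
\]
Now apply Lemma \ref{est}(3) at $\la_0$, and absorb $Cp$ by increasing $\alpha$ slightly.
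\end{proof}

\subsection{Proof of Theorem \ref{main}}
By definition,
\begin{equation}\label{exp}
\varphi_A^X(\dl+u\cdot l;a)=\sum_\bt e^{\dl\cdot\bt}e^{\langle k_\bt,u\rangle}\int_X\Theta_X(A)\,e^{\dl+u\cdot l}S^X_\bt a .
\end{equation}
Put $n=c_1(X)\cdot\bt$. Since $k_\bt\in n\Pi$, we have $|e^{\langle k_\bt,u\rangle}|\leq W(\Re u)^n$. The number of effective classes of degree $n$ grows polynomially, and $|\dl\cdot\bt|\leq Cn$. By Lemma \ref{est}(1), the sum of the absolute values of the terms in \eqref{exp} is at most $C(1+|u|)^Ce^{CW(\Re u)}$.

By Lemmas \ref{repr}(1) and \ref{fibre}(3), the integral in part (2) of the theorem converges absolutely and can be computed term by term. By Lemma \ref{repr}(2), it equals
\begin{equation}\label{term}
\sum_\bt e^{\dl\cdot\bt}\int_X\Theta_X(A)\,e^\dl S_\bt^Xa\;\cup\;\varphi^F_B(\sigma,k_\bt+l;b),
\end{equation}
where the last factor is defined by Taylor expansion in $l$.

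For a class $\gamma'$ on $F$ we have $\pi_*\kappa(\gamma')=(\int_F\gamma')|_{\la=l}$. So, by \eqref{diff}, the last factor of \eqref{term} equals
\[
\pi_*\,\kappa\big(\Theta_F(B)\,\mathbf S^F(\sigma)M_{k_\bt}(\sigma)b\big).
\]
Moreover $\Theta_P(A\boxtimes B)=\pi^*\Theta_X(A)\cup\kappa\Theta_F(B)$. By \eqref{I}, Theorem \ref{shift} and \eqref{SG}, the sum \eqref{term} therefore equals
\[
\int_P\Theta_P(A\boxtimes B)\sum_\gm e^{\rho+\rho\cdot\gm}I_\gm(a\otimes b)=\varphi^P_{A\boxtimes B}\big(\rho;G(\rho)(a\otimes b)\big).
\]
This proves (2). To get (1), take $a=b=1$, and replace $\dl$ and $\sigma$ by $\dl+c_1(X)\log z$ and $\sigma+c_1^T(F)\log z$.

The map $K_T(F)\to K(F)$ is surjective \cite{HL07}. Tensoring with $R$ multiplies non-equivariant Chern characters by $\dim R\neq0$. So Lemma \ref{fibre}(2) provides the classes required in (3). By the Leray--Hirsch theorem, the classes $\operatorname{ch}(A\boxtimes B)$ then form a basis of $H^\bullet(P)$. Since $G$ is invertible at every point, (3) follows from \eqref{sol}.\qed

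\section{Projective bundles}\label{s5}

\subsection{Proof of Theorem \ref{proj}}
Take $F=\Pb^r$ and $T=(\C^*)^{r+1}$. The Chern roots of $TF\oplus\Oc$ are $\xi+\la_j$, and
\[
h(k)=\sum_j\big(\max_ik_i-k_j\big).
\]
Put $M=\max_jx_j$ on $\mathfrak G(c)$; then $|x|\leq CM$. The differences $y_j-x_j$ are bounded. If $x_j\geq0$, the fraction in the definition of $y_j$ is at most $e^{-M/r}$. Hence
\begin{equation}\label{decay}
\Re\sum_je^{y_j}\leq C-\tfrac12e^M,
\end{equation}
locally uniformly in $c$. So the function
\[
\mathcal K(c,\la)=\int_{\mathfrak G(c)}\exp\Big(\sum_je^{y_j}-\langle\la,y\rangle\Big)dy_1\cdots dy_r
\]
is entire. We claim that
\begin{equation}\label{K}
\varphi^F_{\Oc(n)}(t\xi,\la;1)=(-1)^r\,\mathcal K(t+2\pi\ii\,n,\la).
\end{equation}

It suffices to prove this when $\la$ is generic and $t'=t+2\pi\ii\,n+(r+1)\pi\ii$ is real. By \cite{Giv96},
\[
\mathbf S^F(t\xi)1=\sum_{d\geq0}\frac{e^{t(\xi+d)}}{\prod_j\prod_{c=1}^d(\xi+\la_j+c)}.
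\]
We use localization and the identity $\Gamma(1-w)/\prod_{c=0}^d(w+c)=(-1)^{d+1}\Gamma(-w-d)$. They show that the left side of \eqref{K} is
\[
(-1)^{r+1}e^{\pi\ii\sum\la_j}\sum\operatorname{Res}_s\,e^{t's}\prod_j\Gamma(-s-\la_j)
=\frac{(-1)^re^{\pi\ii\sum\la_j}}{2\pi\ii}\int e^{t's}\prod_j\Gamma(-s-\la_j)\,ds,
\]
where the last integral is along a vertical line to the left of all the poles. On the other hand, the contour $\mathfrak G$ now covers, with degree one, the real affine space $y_j=y'_j-\pi\ii$, $\sum y_j'=t'$. So $\mathcal K$ equals $e^{\pi\ii\sum\la_j}$ times the convolution of the functions $\exp(-e^{y'}-\la_jy')$, evaluated at $t'$. The two-sided Laplace transform of this convolution is $\prod_j\Gamma(-s-\la_j)$. Laplace inversion gives \eqref{K}.

Now insert \eqref{K} into \eqref{term}, with $a=b=1$. By Lemma \ref{poly}, $h(k_\bt)\leq\alpha\,c_1(X)\cdot\bt$ for some $\alpha<1$. Since $\sum x_j=0$,
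\[
-\langle k_\bt,x\rangle=\sum_j\big(\max_ik_{\bt,i}-k_{\bt,j}\big)x_j\leq Mh(k_\bt)\leq\alpha M\,c_1(X)\cdot\bt .
\]
By Lemma \ref{est}(1), the series \eqref{exp} at $u=-y$ is then dominated by $C(1+M)^C\exp(Ce^{\alpha M})$. In view of \eqref{decay}, we may exchange the sum and the integral. This gives
\[
\varphi^P_{\pi^*A\otimes\Oc_P(n)}(\pi^*\dl+t\xi;1)=(-1)^r\int_{\mathfrak G(t+2\pi\ii n)}\exp\Big(\sum_je^{y_j}\Big)\varphi_A^X(\dl-y\cdot l;1)\,dy_1\cdots dy_r .
\]
The formula of the theorem follows from $c_1(P)=\pi^*(c_1(X)+\sum l_j)+(r+1)\xi$. The last assertion holds because the classes $\operatorname{ch}(\pi^*A\otimes\Oc_P(n))$, $0\leq n\leq r$, span $H^\bullet(P)$.\qed

\smallskip
The function $\varphi^F_{\Oc(n)}(t\xi,\la;1)$ is annihilated by $\prod_j(\der_t+\la_j)-e^t$. Let $\der_{l_j}$ be the derivative in $\dl$ along $l_j$. Then \eqref{term} shows that every $\Phi=\Phi^P_{A'}(z,\pi^*\dl+t\xi)$ satisfies
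\begin{equation}\label{fib}
\prod_j(\der_t+\der_{l_j})\,\Phi=z^{r+1}e^t\,\Phi .
\end{equation}

\subsection{Proof of Theorem \ref{nogo}}
Let $X=\Pb^1\times\Pb^1$, with hyperplane classes $H_1,H_2$. Write $\dl=\dl_1H_1+\dl_2H_2$ and $q_j=e^{\dl_j}$. We compare $V$ with $V'=\Oc^{\oplus r}\oplus\Oc(-1,0)$. Both projectivizations are Fano. Both bundles are pulled back from $\Pb^1$, so only the coefficient $u$ of $c_1$ in $\mathbf u$ plays a role.

Let $A$ be the class of a point, and let $\bt=(n_1,n_2)$. Up to a common constant, $f_{A,\bt,\dl}$ equals
\[
\frac{q_1^{n_1}q_2^{n_2}z^{2n_1+2n_2}}{(n_1!\,n_2!)^2}\,e^{-(r+1)n_1u}\ \text{ for }V,\qquad
\frac{q_1^{n_1}q_2^{n_2}z^{2n_1+2n_2}}{(n_1!\,n_2!)^2}\,e^{-n_1u}\ \text{ for }V'.
\]
Let $\mathscr T$ be universal, and put $g=\mathscr T\big(z^{2r+2}e^{-(r+1)u}\big)$. Up to nonzero constants, $g$ is the coefficient of $q_1q_2^r$ in the transform for $V$. It is also the coefficient of $q_1^{r+1}$ in the transform for $V'$. Applying \eqref{fib} to both bundles, we find
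\[
(\der_t-1)^{r+1}g=z^{r+1}e^tg=\der_t^r(\der_t-r-1)g .
\]
The two operators with constant coefficients are different, so $g$ is an exponential polynomial in $t$. Comparing the exponents of largest real part in the first equation, we get $g=0$.

We have $\Pb(V)=X\times\Pb^r$, and $\xi$ is the sum of $H_1$ and the hyperplane class of $\Pb^r$. So the master functions of $\Pb(V)$ satisfy
\[
\der_{\dl_1}^2\Phi=z^2q_1e^t\,\Phi,\qquad\der_{\dl_2}^2\Phi=z^2q_2\,\Phi .
\]
If $\Phi$ is a power series in $q_1,q_2$, these equations make each of its coefficients a nowhere vanishing multiple of the constant one. Since $g=0$, the transform of the point class for $V$ vanishes identically.

Let $N_j$ be the operator $\dl\mapsto\dl+2\pi\ii H_j$ minus the identity. It commutes with $\mathscr T$. On the functions $f_{A,\bt,\dl}$, the operator $N_1N_2$ multiplies $\Theta_X(A)$ by $(2\pi\ii)^2H_1H_2$. So it replaces any $A$ by a multiple of the point class. Hence $N_1N_2$ annihilates the image of every universal transform for $V$. It does not annihilate $\Phi^{X\times\Pb^r}_{\Oc}$.\qed

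\section{An example: $\Pb^1$-bundles over products}\label{s6}

Let $X$ and $P$ be as in \eqref{cotti}, but assume only that $|d_j|<\ell_j$. Then $P$ is Fano. Let $\dl=\sum\dl_j$ with $\dl_j\in H^2(X_j)$. By \eqref{kun}, the master functions of $X$ are spanned by products of master functions of the $X_j$. Adding a multiple of $c_1(X_j)$ to $\dl_j$ amounts to rescaling $z$ in the $j$-th factor.

Apply Theorem \ref{proj} with $r=1$, $t=0$ and $\zeta=e^{y_1}$. It shows that $\mathcal S_{\pi^*\dl}(P)$ is {\it equal} to the span of the integrals
\begin{equation}\label{last}
\int_{\mathfrak g_n}\prod_{j=1}^s\Phi_j\Big(z^{\frac{\ell_j-d_j}{\ell_j}}\zeta^{\frac{d_j}{\ell_j}}\Big)\,e^{z^2/\zeta}\,e^\zeta\,\frac{d\zeta}\zeta,\qquad\Phi_j\in\mathcal S_{\dl_j}(X_j),\quad n=0,1 .
\end{equation}
The path $\mathfrak g_n$ lies on the universal cover of $\C^*$. It leaves $0$ in the direction $\arg\zeta=2\arg z+(2n+1)\pi$, and it goes to infinity in the direction $\arg\zeta=-\pi$.

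The integrand is that of \cite{Cot24} for the kernel $\mathcal E_0$. Thus two paths ending at the origin replace the Hankel contour together with all the kernels $\mathcal E_k$, $k\geq1$.

The space $\mathcal S_0(\Pb^1)$ is spanned by the Bessel functions $I_0(2z)$ and $K_0(2z)$. For the blow-up of $\Pb^2$ at a point, \eqref{last} gives the four functions
\[
\int_{\mathfrak g_n}I_0\big(2\sqrt{z\zeta}\big)\,e^{\zeta+z^2/\zeta}\frac{d\zeta}\zeta,\qquad
\int_{\mathfrak g_n}K_0\big(2\sqrt{z\zeta}\big)\,e^{\zeta+z^2/\zeta}\frac{d\zeta}\zeta,\qquad n=0,1 .
\]
They form a basis of solutions of the fourth order equation in \cite[\S5]{Cot24}. The choice $X=\Pb^1\times\Pb^1$, $(d_1,d_2)=(1,-1)$ gives the master functions of the blow-up of $\Pb^3$ along two disjoint lines. This bundle does not satisfy the hypotheses of \cite{Cot24,Cot25}.

\end{document}
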